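\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ep}{\epsilon}
\newcommand{\rr}{\varrho}
\newcommand{\vs}{\varsigma}
\newcommand{\vk}{\varkappa}
\newcommand{\pa}{\partial}
\newcommand{\nab}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
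\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Compressible hyperbolic liquid crystals in $H^s$, $s>3/2$]{Global regularity for the simplified 3-D compressible hyperbolic Ericksen--Leslie model with small data in $H^s$, $s>3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Global regularity, scattering, hyperbolic liquid crystal, compressible flow, low regularity}

\begin{abstract}
We study the undamped Ericksen--Leslie system in $\R^3$ that couples the compressible Navier--Stokes equations to a wave map into $\mathbb S^2$. Huang, Jiang, Luo and Zhao proved global regularity for data that are small in $H^{60}$ and in weighted norms with six vector fields. We prove global regularity and scattering when the data are small only in the unweighted space $H^s$, for any $s>3/2$. The gradient of the density, which is a coefficient of the wave operator, may be arbitrarily large. The threshold is sharp in the sense that the $H^s$ estimate we obtain is false for every $0\le s\le 3/2$. The proof combines a wave packet estimate for the long-range part of the flow, a normal form for the sound emitted by the director, and energy estimates that need neither a Lipschitz density nor the endpoint Strichartz inequality.
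\end{abstract}

\maketitle

\section{Introduction}

In the theory of Ericksen \cite{Er} and Leslie \cite{Le}, a nematic liquid crystal is described by a density $\rho>0$, a velocity $u\in\R^3$ and a director $d\in\mathbb S^2$. If the inertia of the director is kept, the elastic constants are equal and the Leslie stress is dropped, the equations on $\R^+\times\R^3$ are
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\pa_t\rho+\dv(\rho u)=0,\\
&\rho\dot u+\nab P(\rho)=\cL u+\dv\Sigma,\\
&\rho\ddot d-\Delta d=(|\nab d|^2-\rho|\dot d|^2)d .
\end{aligned}\right.
\end{equation}
A dot stands for $D_t=\pa_t+u\cdot\nab$, and
\[
\cL=\tfrac{\mu_1}2\Delta+(\tfrac{\mu_1}2+\mu_2)\nab\dv,\qquad
\Sigma_{ij}=\tfrac12|\nab d|^2\delta_{ij}-\pa_id\cdot\pa_jd,\qquad \mu_1,\mu_2>0 .
\]
We assume that the pressure $P$ is smooth on $(0,\infty)$, with $P'(1)>1$, and write $c=\sqrt{P'(1)}$. Thus sound travels faster than the director waves. This includes the laws $P=a\rho^\gamma$ with $a>1$, $\gamma\ge1$ used in \cite{JLT,HJLZ}.

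Classical solutions of the hyperbolic Ericksen--Leslie system were constructed by Jiang and Luo \cite{JL} for incompressible flow, and by Jiang, Luo and Tang \cite{JLT} for compressible flow. Their global results use a damping term in the director equation, which \eqref{sys} does not have. Without damping, small localized data were treated in the incompressible case by Cai and Wang \cite{CW} and by Huang, Jiang, Luo and Zhao \cite{HJLZi} in three dimensions. In two dimensions Huang, Jiang and Zhao \cite{HJZ} proved almost global existence, and X.~Wang \cite{Wa} proved global existence.

The work closest to ours is that of Huang, Jiang, Luo and Zhao \cite{HJLZ} on \eqref{sys} itself. They prove global regularity, and in the published version scattering. They assume that the data are small in $H^{60-6j}$ after any $j\le6$ translation, rotation or scaling fields are applied. These fields provide pointwise decay rates.

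Without weights there is no decay rate for the director. The natural substitute, the $L^2_tL^\infty_x$ Strichartz estimate, is false in three dimensions \cite{KM,MS}. This difficulty is already present for cubic quasilinear wave systems. For those, Gao, Li and Yin \cite{GLY} obtain almost global solutions from small Sobolev data, and global solutions when a small power weight is added. A second difficulty appears below $H^{5/2}$. The density is not regularized by the flow, so the director solves a wave equation whose coefficients have no Lipschitz bound.

In this paper we remove the weights and lower the smallness assumption to $H^s$ for every $s>3/2$. This is the whole range in which small data stay away from vacuum.

\subsection{The main theorem}
Let $\vec i=(1,0,0)$ and
\[
\rr=\rho-1,\qquad W=(\rr,u,\nab d,\pa_td),\qquad W_0=W|_{t=0}.
\]
Initial data are always assumed to satisfy $\inf\rho>0$, $|d|=1$, $d\cdot\pa_td=0$ and $d-\vec i\in L^6$.

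\begin{theorem}\label{main}
Let $3/2<\sigma<s$. There are $\ep_0,C>0$, depending only on $\sigma,s,\mu_1,\mu_2$ and $P$, with the following property. Let $W_0\in H^N$ for some integer $N\ge s+1$, and assume that
\[
\ep:=\|W_0\|_{H^s}\le\ep_0 .
\]
Then \eqref{sys} has a unique global solution with $W\in C([0,\infty);H^N)$ and $\nab u\in L^2_{\rm loc}([0,\infty);H^N)$. It satisfies
\begin{gather}
\sup_{t\ge0}\|W(t)\|_{H^\sigma}+\|\nab\rr\|_{L^2(\R^+;H^{\sigma-1})}+\|\nab u\|_{L^2(\R^+;H^{\sigma})}\le C\ep,\label{unif}\\
\|W(t)\|_{H^s}\le C\ep(1+t)^{C\ep}.\label{top}
\end{gather}
Moreover, there is a solution $d_\infty$ of $\pa_t^2d_\infty=\Delta d_\infty$, with values in $\vec i^{\,\perp}$, such that
\begin{equation}\label{scat}
\lim_{t\to\infty}\big(\|(\rr,u)(t)\|_{H^\sigma}+\|\nab_{t,x}(d-d_\infty)(t)\|_{H^\sigma}\big)=0 .
\end{equation}
\end{theorem}

The $H^N$ norm of the data can be arbitrarily large. For $s\le3/2$ the bound \eqref{top} fails, even for short times and for data with no rarefied region.

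\begin{theorem}\label{sharp}
Let $0\le s\le3/2$ and $C,\ep_0>0$. There are data with $W_0\in C_c^\infty$, $\rho|_{t=0}\ge1$ and $\|W_0\|_{H^s}\le\ep_0$, and a time $t\le\ep_0$ in the lifespan of the smooth solution, such that $\|W(t)\|_{H^s}>C\|W_0\|_{H^s}$.
\end{theorem}

\begin{remark}
(i) By mollification and compactness, all data with $\|W_0\|_{H^s}<\ep_0$ have a global solution satisfying \eqref{unif} and \eqref{top}. We do not prove uniqueness for such rough data.

(ii) The uniform bound \eqref{unif} loses an arbitrarily small amount of regularity. Under the weighted hypotheses of \cite{HJLZ} the top unweighted norm stays bounded. We do not know whether this is true without weights.

(iii) Theorem \ref{sharp} is a statement about the estimate. It does not assert blow-up. We do not treat the case $P'(1)\le1$, in which the director waves can resonate with long sound waves.
\end{remark}

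\subsection{Main ideas}
The proof is a bootstrap between energy estimates and the Strichartz norms $L^{2p}_tL^{2r}_x$, $1/p+1/r=1$. We keep track of the growth of the constants at the forbidden endpoint $r=\infty$.
\smallskip

\noindent\emph{Decay of the fluid.} We write $(\rr,u)=V+R$. The field $V$ is a diffusion wave generated by the low frequencies of the data. It decays only like $t^{-3/4}$. The remainder $R$ belongs to $L^p_tL^r_x$, and so behaves like the square of a wave. For the solenoidal part of $R$ we use a cancellation in $\dv\Sigma$, a form of the null structure found in \cite{Wa}. For the acoustic part we use a normal form \cite{Sh}, which is regular because $c>1$. At high frequencies we use the effective velocity of Hoff \cite{Ho} and Haspot \cite{Ha}.
\smallskip

\noindent\emph{Energy estimates.} Littlewood--Paley projections commute badly with $\rho^{-1}\Delta$ when $\rho$ is not Lipschitz. We replace them by resolvents of $\rho^{-1}\Delta$, whose commutators with $D_t$ are controlled by $\nab u$. In place of a bound in $L^1_tL^\infty_x$ we have $\|\nab u\|_{L^p_tL^r_x}\lesssim r\ep$. As in Yudovich's argument \cite{Yu}, we take $r\approx j$ at frequency $2^j$. This costs $O(\ep)$ derivatives over the whole half-line. The time-dependent frequency weights come from the losing estimates of \cite{CL} and \cite[Chapter 3]{BCD}.
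\smallskip

\noindent\emph{Dispersive estimates.} The field $V$ is not integrable in time, but to leading order it only changes the phase of a wave packet. We use packets whose size grows like $t^{1/2}$, as in \cite{Ta,MT}, and prove pointwise bounds for them. At frequency $\la\ge1$ we cut $\R^+$ into $O(\la)$ intervals on which $V$ and $R$ are small, a device going back to \cite{BC}. The Strichartz estimate costs one derivative and the subdivision costs half a derivative. This gives the exponent $3/2$.

\subsection{Notations}
We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$, and $L^aL^b$ for $L^a([0,T];L^b(\R^3))$. \emph{The letter $p$ always denotes $r/(r-1)$}, and $p_0=r_0/(r_0-1)$. Implicit constants never depend on $r$ or $T$, and $c_0$ denotes small positive constants. We set $\jb{x}=(1+|x|^2)^{1/2}$, $\pa=(\pa_t,\nab)$, $D=-i\nab$, $\mu=\mu_1+\mu_2$ and $U=(\rr,u)$. The Leray projection is $\PP$.

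\subsection{Outline}
Section 2 fixes a gauge and states the bootstrap proposition. Section 3 treats the decay of the fluid, and Section 4 the energy estimates. Section 5 proves the dispersive estimate. Section 6 closes the bootstrap and proves scattering. Theorem \ref{sharp} is proved in Section 7.

\section{Preliminaries and the main proposition}

\subsection{Some analysis tools}
Let $0\le\varphi\le1$ be smooth and radial, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $k\in\Z$ put
\[
P_{\le k}=\varphi(D/2^k),\qquad P_k=P_{\le k}-P_{\le k-1},\qquad \tilde P_k=P_{k-1}+P_k+P_{k+1}.
\]
The inhomogeneous blocks are $\Delta_0=P_{\le0}$ and $\Delta_j=P_j$ for $j\ge1$.

Given a product $F=\prod_i\nab^{n_i}f_i$, expand each factor in the blocks $\Delta_j$, and let $F^{(j)}$ collect the terms whose largest index is $j$. Then $F^{(j)}$ has spectrum in $|\xi|\lesssim2^j$. It is a sum of boundedly many products in which one factor, the \emph{leading} one, carries $\Delta_j$ and the others carry $P_{\le j}$ or $P_{\le j-1}$. When $j=0$ any factor can be taken as the leading one.

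Let $\vs>\delta_1>0$. A positive sequence $m=(m_j)_{j\ge0}$ has \emph{order} $\vs$ if
\[
2^{(\vs-\delta_1)(j-i)}\lesssim m_j/m_i\lesssim2^{(\vs+\delta_1)(j-i)}\qquad(j\ge i).
\]
Put $\|f\|_m^2=\sum m_j^2\|\Delta_jf\|_2^2$. As for Sobolev norms, Schur's test and Meyer's telescoping argument \cite[Chapter 2]{BCD} give
\begin{equation}\label{prod}
\|F\|_m^2\lesssim\sum_jm_j^2\|F^{(j)}\|_2^2,\qquad \|\Xi(f)\|_m\lesssim\|f\|_\infty\|f\|_m,
\end{equation}
when $\Xi$ is smooth, $\Xi(0)=\Xi'(0)=0$ and $\|f\|_\infty$ is small. For $\vs>3/2$ let $\cH^\vs$ be the space of $f\in L^6$ with finite norm $\|\nab f\|_{H^{\vs-1}}$. It is a subalgebra of $L^\infty$, stable under smooth maps vanishing at $0$, and it acts by multiplication on $H^{\vs'}$ for $0\le\vs'\le\vs$.

The linearized fluid operator is $B(\rr,u)=(-\dv u,-c^2\nab\rr+\cL u)$. Let $B_0$ be the same operator without $\cL$. On solenoidal fields $B=\frac{\mu_1}2\Delta$. The other two eigenvalues are
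\[
\Lambda_\pm(\xi)=-\tfrac\mu2|\xi|^2\pm i|\xi|\sqrt{c^2-\mu^2|\xi|^2/4}.
\]
Fix $k_0\le-2$ so that the square root is at least $(1+c)/2$ for $|\xi|\le2^{k_0+3}$. For these frequencies
\begin{equation}\label{split}
e^{tB}(0,F)=(0,e^{\mu_1t\Delta/2}\PP F)+\sum_\pm e^{t\Lambda_\pm(D)}\mathfrak q_\pm(D)F,
\qquad|\nab^i\mathfrak q_\pm(\xi)|\lesssim|\xi|^{-i}.
\end{equation}

\begin{lemma}\label{lin}
Let $k\le k_0$ and $8\le r<\infty$. Then
\begin{gather}
\Big\|\int_0^te^{(t-t')B}P_k(\dv F_1+F_2)\,dt'\Big\|_{L^pL^r}\lesssim2^{k/56}\big(\|F_1\|_{L^1L^2}+\|F_2\|_{L^1L^{7/5}}\big),\label{good}\\
\Big\|\int_0^te^{(t-t')\Lambda_\pm(D)}P_k\nab F\,dt'\Big\|_{L^pL^r}\lesssim2^{-2k/p}\|F\|_{L^pL^r}.\label{acou}
\end{gather}
The first bound also holds for each part of \eqref{split}, and for free solutions with data in $L^{7/5}$. For any fixed $k>k_0$, the kernel of $e^{tB}P_k$ has $L^1$ norm $O(e^{-c_0t})$.
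\end{lemma}

\begin{proof}
For $k\le k_0$ the $L^2$ operator norms are $O(e^{-c_04^kt})$. By Bernstein's inequality, a source in $L^1L^q$ with $q\le2$ therefore gives the factor $2^{-2k/p}2^{3k(1/q-1/r)}=2^{k(3/q-2-1/r)}$. This proves \eqref{good}.

The kernel of $e^{\pm ict|D|}P_k$ has $L^1$ norm $O(\jb{2^kt})$. That of $e^{t(\Lambda_\pm(D)\mp ic|D|)}\tilde P_k$ has $L^1$ norm $O(e^{-c_04^kt})$. Interpolation with $L^2$ bounds $e^{t\Lambda_\pm(D)}P_k$ on $L^r$ by $C\jb{2^kt}^{1-2/r}e^{-c_04^kt}$. Integration in $t$ gives \eqref{acou}.

Finally, on a compact annulus the eigenvalues of $B(\xi)$ have negative real parts. So $e^{tB(\xi)}$ and its $\xi$-derivatives decay exponentially there.
\end{proof}

In the unknowns $(\rho,d,\nab d,\dot d)$ and $u$, \eqref{sys} is a symmetric hyperbolic system coupled to a strongly parabolic one. We use its classical local theory; see \cite[Chapter II]{Ka}, and \cite{JLT} for this model. If $W_0\in H^N$ with $N\ge3$, there is a unique maximal solution with $W\in C([0,T^*);H^N)$ and $\nab u\in L^2_{\rm loc}([0,T^*);H^N)$. Moser's inequalities in the $H^N$ energy estimate give the usual criterion:
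\begin{equation}\label{crit}
T^*<\infty\quad\Longrightarrow\quad\sup_{t<T^*}\|(W,\nab W,1/\rho)(t)\|_\infty=\infty .
\end{equation}

\subsection{The gauge}
Fix $\sigma$ and $s$ as in Theorem \ref{main}, and set
\[
\sigma'=\tfrac12(\sigma+s),\qquad\delta=\min\{\tfrac1{20},\tfrac16(\sigma-\tfrac32)\},\qquad s_0=\tfrac32+6\delta,\qquad r_0=8(s+3)/\delta .
\]
Suppose that $\|W\|_{H^{s_0}}\le\ep_1\ll1$. Then $d$ is uniformly close to $\vec i$. We use the angles of \cite{HJLZ},
\[
d=(\cos\phi_1\cos\phi_2,\sin\phi_1\cos\phi_2,\sin\phi_2),\qquad\theta=(\theta_1,\theta_2):=(\phi_1,\sin\phi_2).
\]
We express the derivatives of $d$ in a moving frame, as in \cite{SS}. The frame is rotated by a paraproduct, in the spirit of \cite{Tao}:
\[
\mathbf e=e^{i\chi}\Big(\frac{\pa_{\phi_1}d}{\cos\phi_2}+i\,\pa_{\phi_2}d\Big),\qquad\chi=\sum_{k\in\Z}P_{\le k-1}\theta_2\,P_k\theta_1 .
\]
The tangential part of $\pa\mathbf e$ is $-iA\mathbf e$, where $A=(A_t,A_1,A_2,A_3)$ is
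\begin{equation}\label{A}
A=\theta_2\pa\theta_1-\pa\chi=\sum_kA^{[k]},\qquad
A^{[k]}=P_k\theta_2\,P_{\le k}\pa\theta_1-P_k\theta_1\,P_{\le k-1}\pa\theta_2 .
\end{equation}
In each product the undifferentiated factor has the higher frequency. Put
\[
\psi_0=\dot d\cdot\mathbf e,\qquad\psi=\nab d\cdot\mathbf e,\qquad\Psi=(\psi_0,\psi),\qquad A_0=A_t+u_jA_j .
\]
Then $\pa_id\cdot\pa_jd=\operatorname{Re}(\psi_i\bar\psi_j)$, so $\Sigma=\Sigma(\Psi)$ is a quadratic form with constant coefficients. The director equation and the commutation of derivatives give
\begin{gather}
\rho(D_t+iA_0)\psi_0=(\pa_j+iA_j)\psi_j,\qquad
(D_t+iA_0)\psi_j=(\pa_j+iA_j)\psi_0-\pa_ju_l\,\psi_l,\label{psi}\\
\pa_j\psi_l-\pa_l\psi_j=i(A_l\psi_j-A_j\psi_l).\label{curl}
\end{gather}
The linear part of \eqref{psi} is $\pa_t\Psi=\cA\Psi:=(\dv\psi,\nab\psi_0)$. Let $\Pi_\iota(D)$, $\iota\in\{0,\pm1\}$, be the orthogonal projections with $\cA\Pi_\iota=-i\iota|D|\Pi_\iota$. In particular $\Pi_0\Psi=(0,\PP\psi)$.

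Identify $\theta$ with $\theta_1+i\theta_2$. Then $\Psi=\mathcal M(\theta,\chi,u)\pa\theta$, where $\mathcal M$ is a smooth real matrix with $\mathcal M(0)=I$. We have $\sum_k\|P_k\theta\|_\infty\lesssim\ep_1$ and $\|\chi\|_\infty\lesssim\ep_1\|\theta\|_\infty$. For fixed $\vs\ge1$ we also have $\|\nab\chi\|_{H^{\vs-1}}\lesssim\ep_1\|\nab\theta\|_{H^{\vs-1}}$. The tame product and composition estimates now give
\begin{equation}\label{equiv}
\|W\|_{H^\vs}\approx\|(U,\pa\theta)\|_{H^\vs}\approx\|(U,\Psi)\|_{H^\vs},\qquad
\|A\|_{H^\vs}\lesssim\ep_1\|W\|_{H^\vs}.
\end{equation}

\subsection{The main bootstrap proposition}
For $2\le r<\infty$ define
\begin{align*}
\|\Psi\|_{S_r}^2&=\sum_{k\le0}2^{-2k/p}\|P_k\Psi\|_{L^{2p}L^{2r}}^2+\sum_{k>0}2^{2\delta k}\|P_k\Psi\|_{L^{2p}L^{2r}}^2,\\
\mathcal N_\vs&=\|W\|_{L^\infty H^\vs}+\|\nab\rr\|_{L^2H^{\vs-1}}+\|\nab u\|_{L^2H^\vs}.
\end{align*}

\begin{proposition}\label{boot}
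Take data as in Theorem \ref{main}, with $\ep>0$ small, and let $\ep\le\ep_1\le\ep^{2/3}$. Suppose that on $[0,T]$, $T<T^*$,
\begin{equation}\label{hyp}
\mathcal N_{s_0}\le\ep_1,\qquad\sup_{2\le r<\infty}r^{-1/2}\|\Psi\|_{S_r}\le\ep_1 .
\end{equation}
Then, with constants independent of $\ep$, $\ep_1$ and $T$,
\begin{gather}
\mathcal N_{\sigma'}\lesssim\ep,\label{res1}\\
\|W(t)\|_{H^\vs}\lesssim(\|W_0\|_{H^\vs}+\ep_1)(1+t)^{C\ep_1}\qquad\text{for }t\le T,\ \vs\in\{s,\tfrac{11}4\},\label{res2}\\
\sup_{2\le r<\infty}r^{-1/2}\|\Psi\|_{S_r}\lesssim\ep.\label{res3}
\end{gather}
\end{proposition}

This implies all of Theorem \ref{main} except \eqref{scat}. Indeed, take $\ep_1=K\ep$ with $K$ a large constant. By Bernstein's inequality,
\begin{equation}\label{embed}
\|f\|_{S_r}\lesssim\|f\|_{L^{2p}H^{s_0}}.
\end{equation}
So the quantities in \eqref{hyp} are continuous in $T$, and \eqref{hyp} holds for small $T$. By \eqref{res1} and \eqref{res3} it holds for all $T<T^*$. Then \eqref{res2} with $\vs=11/4$ and \eqref{crit} give $T^*=\infty$.

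We assume \eqref{hyp} through Section 6. Here are its first consequences.

\begin{lemma}\label{cons}
Let $r_0\le r<\infty$, $a\ge r_0$ and $1/a+1/b=1/2$. Then
\begin{gather}
\|(U,\Psi)\|_{L^4(L^4\cap L^\infty)}\lesssim\ep_1,\qquad\|\Psi\|_{L^{2p}(L^{2r}\cap L^\infty)}\lesssim\sqrt r\,\ep_1,\label{c1}\\
\|\Delta_j(U,\Psi,\pa\theta)\|_{L^aL^b}\lesssim\ep_12^{-(s_0-\delta)j},\label{c2}\\
\|\Sigma\|_{L^2H^{s_0-2\delta}}\lesssim\ep_1^2,\qquad\|\Delta_j\Sigma\|_{L^pL^r}\lesssim r\ep_1^22^{-\delta j},\label{c3}\\
\|A\|_{L^p(L^r\cap L^\infty)}\lesssim r\ep_1^2,\qquad\|A\|_{L^2(L^3\cap\cH^{s_0})}\lesssim\ep_1^2.\label{c4}
\end{gather}
\end{lemma}

\begin{proof}
The Sobolev and Bernstein inequalities give \eqref{c1}. Interpolation between $L^\infty L^2$ and $L^4L^4$ gives \eqref{c2}, because $|\pa\theta|\lesssim|\Psi|$ and $4s_0/r_0\le\delta$. For the first bound in \eqref{c3}, put the leading factor of $\Sigma^{(j)}$ in $L^{2r_0}L^{2p_0}$ and the other in $L^{2p_0}L^{2r_0}$. For the second, put both in $L^{2p}L^{2r}$.

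Now allow any $r\ge4$, and let $k\le0$. Since $\pa\theta=\mathcal M^{-1}\Psi$ and $\|P_l\mathcal M^{-1}\|_3\lesssim2^{-l/2}$, Bernstein's inequality gives
\[
\|P_{\le k}\pa\theta\|_{L^{2p}L^{2r}}\lesssim\|P_{\le k+3}\Psi\|_{L^{2p}L^{2r}}+2^k\sum_{l>k+3}2^{-l/2}\|P_l\Psi\|_{L^{2p}L^{2r}}\lesssim\sqrt r\,\ep_12^{3k/4}.
\]
Hence $\|A^{[k]}\|_{L^pL^r}\lesssim r\ep_1^2\min\{2^{k/2},2^{-k}\}$ for all $k$. This proves the first bound in \eqref{c4}. Interpolating the case $r=4$ with $L^\infty L^2$ gives the $L^2L^3$ bound. Finally,
\[
\|\nab A^{[k]}\|_{L^2L^2}\lesssim\|P_k\nab\theta\|_{L^{2r_0}L^{2p_0}}\|P_{\le k+1}\pa\theta\|_{L^{2p_0}L^{2r_0}}\lesssim\ep_1^2\min\{2^{3k/4},2^{-(s_0-\delta)k}\},
\]
which gives the bound in $L^2\cH^{s_0}$.
\end{proof}

\section{Decay of the density and the velocity field}

In the variable $Z=(\rr,\rho u)$ the fluid equations read
\begin{equation}\label{Z}
(\pa_t-B)Z=\big(0,\dv(Q(U)+\mathcal C+\Sigma)\big),\qquad Q(U)=-u\otimes u-\tfrac12P''(1)\rr^2I,
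\end{equation}
where $|\mathcal C|\lesssim|U|^3+|U||\nab U|$. Since $\|U\|_{L^2L^\infty}\lesssim\ep_1$,
\begin{equation}\label{quad}
\|(\mathcal C,\nab Q(U),\nab(\rr u))\|_{L^1L^2\cap L^\infty L^2}\lesssim\ep_1^2 .
\end{equation}

\subsection{The long-range part}

\begin{lemma}\label{Vlem}
There is a real solution $V=(V_0,V_1,V_2,V_3)$ on $[0,\infty)$ of
\[
(\pa_t-B)V=P_{\le k_0}(0,\dv Q(V)),\qquad V(0)=P_{\le k_0}Z(0),
\]
with spectrum in $|\xi|\le2^{k_0+1}$. For a sequence $(\alpha_l)_{l\le0}$ with $\|\alpha_l\|_{\ell^2}\lesssim\ep$, it satisfies
\begin{equation}\label{Vl}
\|P_lV(t)\|_2+4^{-l}\|(\pa_t-B_0)P_lV(t)\|_2\le\alpha_l\jb{4^lt}^{-4}.
\end{equation}
Consequently $\|\pa V\|_{L^2L^2}\lesssim\ep$, and for $2\le q\le\infty$,
\begin{equation}\label{Vq}
\jb t^{-1/2}\|V(t)\|_q+\sum_l\|P_l\pa V(t)\|_q\lesssim\ep\jb t^{-\frac54+\frac3{2q}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\|V\|_*$ be the $\ell^2_l$ norm of $\sup_t\jb{4^lt}^4\|P_lV(t)\|_2$. In $P_l(VV')$ one factor has frequency $\gtrsim2^l$. So Bernstein's inequality from $L^1$ gives
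\[
\|P_l\nab(VV')(t)\|_2\lesssim2^{5l/2}\jb{4^lt}^{-4}\|V\|_*\|V'\|_* .
\]
Convolution in time with $e^{-c_04^lt}$ replaces $2^{5l/2}$ by $2^{l/2}$, which is in $\ell^2(l\le0)$. The contraction principle gives $V$ with $\|V\|_*\lesssim\ep$. The equation then gives \eqref{Vl}. The other bounds follow by summation, Bernstein's inequality and interpolation.
\end{proof}

\subsection{The remainder}

\begin{proposition}\label{fluid}
Let $R=U-V$. For $r_0\le r<\infty$,
\[
\|R\|_{L^{p_0}L^{r_0}}\lesssim\ep_1,\qquad\|\nab u\|_{L^p(L^r\cap L^\infty)}\lesssim r\ep_1 .
\]
\end{proposition}

\begin{proof}
Let $X=\|(R,\nab u)\|_{L^{p_0}L^{r_0}}$, which is finite. Call a function $f$ \emph{acceptable} if
\[
\|f\|_{L^{p_0}L^{r_0}}+\sup_{r\ge r_0}r^{-1}\|\nab f\|_{L^pL^r}\lesssim\ep_1(\ep_1+X).
\]
In Steps 1--3 we show that
\[
R_{\rm lo}:=P_{\le k_0}Z-V=\int_0^te^{(t-t')B}P_{\le k_0}\big(0,\dv(Q(U)-Q(V)+\mathcal C+\Sigma)\big)\,dt'
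\]
is acceptable.

\textbf{Step 1. The fluid nonlinearity.} We have $|Q(U)-Q(V)|\lesssim|(U,V)||R|$. By \eqref{c2} with $a=r_0$ and by \eqref{Vq}, this is $O(\ep_1X)$ in $L^1L^2$. By \eqref{quad} and \eqref{good}, the contribution of $Q(U)-Q(V)+\mathcal C$ is acceptable. For $\Sigma$ we use \eqref{split}.

\textbf{Step 2. The solenoidal response to $\Sigma$.} Put $\pi_j=\rho\dot d\cdot\pa_jd$. The continuity and director equations give
\[
(\dv\Sigma)_j=-\Delta d\cdot\pa_jd=-\pa_t\pi_j+\tfrac12\pa_j(\rho|\dot d|^2)-\dv(u\pi_j)-\tfrac12\pa_j\rho\,|\dot d|^2-\pa_ju_l\,\pi_l .
\]
The projection $\PP$ removes the gradient. By \eqref{c1},
\[
\|u\pi\|_{L^1L^2}+\big\||\nab U||\Psi|^2\big\|_{L^1L^{7/5}}\lesssim\|u\|_{L^2L^\infty}\|\Psi\|_{L^4L^4}^2+\|\nab U\|_{L^2L^2}\|\Psi\|_{L^4L^{28/3}}^2\lesssim\ep_1^3,
\]
so \eqref{good} covers the last three terms. With $f=\PP P_{\le k_0}\pi$, the first term contributes
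\[
-f(t)+e^{\mu_1t\Delta/2}f(0)-\tfrac{\mu_1}2\int_0^t\Delta e^{\mu_1(t-t')\Delta/2}f(t')\,dt' .
\]
The middle term is acceptable by Lemma \ref{lin}. For the other two we use $\|\pi\|_{L^pL^r}\lesssim r\ep_1^2$. Their $L^{p_0}L^{r_0}$ bound follows from the boundedness of $\PP$ and maximal regularity for the heat equation. After one differentiation they are convolutions of $\pi$ with kernels in $L^1_x$ and $L^1_{t,x}$ respectively, since the dyadic pieces of the kernels have norm $O(2^k)$. So the bounds for the gradient are uniform in $r$.

\textbf{Step 3. The acoustic response to $\Sigma$.} Let $\Lambda=\Lambda_\pm$. We must estimate
\[
\sum_{k\le k_0}\int_0^te^{(t-t')\Lambda(D)}\mathfrak q(D)P_k\Sigma(\Psi)\,dt',\qquad|\nab^i\mathfrak q(\xi)|\lesssim|\xi|^{1-i}.
\]
Fix a large integer $K_0$, depending on $c$. First replace $\Psi$ by $P_{\le k+K_0}\Psi$ in the $k$-th term. By \eqref{acou} and Young's inequality for sequences, the $L^pL^r$ norms of these terms sum to at most
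\[
C\sum_{k\le k_0}2^{-2k/p}\|P_{\le k+K_0}\Psi\|_{L^{2p}L^{2r}}^2\lesssim\|\Psi\|_{S_r}^2\le r\ep_1^2,
\]
which is acceptable. What remains is a sum, over $|k_1-k_2|\le3$, of terms
\begin{equation}\label{hh}
\int_0^te^{(t-t')\Lambda(D)}\mathfrak q(D)P_{\le k_*}(f_1f_2)\,dt',\qquad k_*=\min\{k_0,\max(k_1,k_2)-K_0-1\}.
\end{equation}
Here $f_i$ is a component of $P_{k_i}\Pi_{\iota_i}\Psi$ or of $P_{k_i}\Pi_{\iota_i}\bar\Psi$.

Put $F_i=(\pa_t+i\iota_i|D|)f_i$. By \eqref{psi},
\[
|(\pa_t-\cA)\Psi|\lesssim|(V,R)||\nab\Psi|+|(\nab u,A)||\Psi| .
\]
Now $V$ is $O(\ep)$ in $L^{7/5}L^\infty$. The triple $(R,\nab u,A)$ is $O(\ep_1+X)$ in $L^{p_0}L^{r_0}\cap L^2L^{r_0}$, hence in $L^{7/5}L^{r_0}$. Also $(\Psi,\nab\Psi)$ is $O(\ep_1)$ in $L^\infty(L^2\cap L^3)$. Therefore
\begin{equation}\label{Fi}
\|F_i\|_{L^{7/5}L^2}\lesssim\ep_1(\ep_1+X).
\end{equation}

Let $\xi$ be the output frequency in \eqref{hh} and $\eta$ the frequency of $f_2$. The phase is
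\[
\Phi(\xi,\eta)=\Lambda(\xi)+i\iota_1|\xi-\eta|+i\iota_2|\eta|,\qquad|\xi|\ll|\eta| .
\]
If $\iota_1+\iota_2\ne0$, then $|\Phi|\approx|\eta|$. If $\iota_1+\iota_2=0$, then
\[
|\Phi|\ge\tfrac{c-1}2|\xi|,\qquad|\nab_\xi^i\nab_\eta^j\Phi|\lesssim|\xi|^{1-i}|\eta|^{-j}.
\]
In both cases $\mathfrak b=\mathfrak q(\xi)\varphi(\xi/2^{k_*})/\Phi$ satisfies $|\nab_\xi^i\nab_\eta^j\mathfrak b|\lesssim|\xi|^{-i}|\eta|^{-j}$ for $|\eta|\approx2^{k_2}$.

Let $\mathcal B$ be the bilinear operator with symbol $\mathfrak b$. Cut $\mathfrak b$ off to $|\eta|\approx2^{k_2}$ and expand it in a Fourier series in $\eta$. This gives
\[
\mathcal B(f_1,f_2)=\sum_n\mathfrak b_n(D)\big(f_1\,f_2(\cdot+y_n)\big),
\]
where the $\mathfrak b_n$ are Mikhlin symbols supported in $|\xi|\le1$, with rapidly decreasing seminorms. So $\mathcal B$ obeys H\"older's inequality for each fixed output exponent in $(1,\infty)$. The operator $\nab\mathcal B$ obeys it uniformly in the exponent, because $\xi\mathfrak b_n(\xi)$ has an integrable kernel.

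Integration by parts in time shows that \eqref{hh} equals
\[
-\mathcal B(f_1,f_2)(t)+e^{t\Lambda(D)}\mathcal B(f_1,f_2)(0)+\int_0^te^{(t-t')\Lambda(D)}\big(\mathcal B(F_1,f_2)+\mathcal B(f_1,F_2)\big)\,dt' .
\]
We sum over $k_1,k_2$. The first term is acceptable by \eqref{hyp}. The second has data of size $O(\ep_1^2)$ in $L^{7/5}$. For the third, use \eqref{Fi} and
\[
\sum_k\|P_k\Psi\|_{L^{7/2}L^{14/3}}\lesssim\|\Psi\|_{S_{7/3}}\lesssim\ep_1 .
\]
Its source is then $O(\ep_1^2(\ep_1+X))$ in $L^1L^{7/5}$. By Lemma \ref{lin}, $R_{\rm lo}$ is acceptable.

\textbf{Step 4. The frequencies $k>k_0$.} We claim that
\begin{equation}\label{high}
\|P_k(\rr,\nab u)\|_{L^pL^r}\lesssim r\ep_12^{-\delta k}.
\end{equation}
For $k$ in a bounded range this follows from \eqref{Z}, \eqref{quad}, \eqref{c3} and the last part of Lemma \ref{lin}. For large $k$ put $\beta=c^2/\mu$ and $v=u-\beta\nab\Delta^{-1}\rr$. Then
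\begin{align*}
(\pa_t-\cL)v&=\dv\Sigma+G+\beta\nab\Delta^{-1}\dv(u+\rr u),\\
(D_t+\beta)P_k\rr&=-\dv P_kv+[u\cdot\nab,P_k]\rr-P_k(\rr\dv u),
\end{align*}
where
\[
G=-u\cdot\nab u+(\rho^{-1}-1)(\cL u+\dv\Sigma)+(c^2-P'(\rho)/\rho)\nab\rr .
\]
Since $U$ is $O(\ep_1)$ in $L^2\cH^{s_0}$, \eqref{c3} gives $\|G\|_{L^1H^{1/2+4\delta}}\lesssim\ep_1^2$. The kernel of $e^{t\cL}P_k$ has $L^1$ norm $O(e^{-c_04^kt})$. Hence
\begin{align*}
2^k\|P_kv\|_{L^pL^r}&\lesssim\|P_k\Sigma\|_{L^pL^r}+2^{-k}\|P_ku\|_{L^pL^r}+2^{k/2}\big(\|P_kv(0)\|_2+\|P_k(G,\rr u)\|_{L^1L^2}\big)\\
&\lesssim r\ep_12^{-\delta k}+2^{-k}\|P_ku\|_{L^pL^r}.
\end{align*}
If $\mathsf k$ is the kernel of $P_k$, then
\[
[u\cdot\nab,P_k]\rr(x)=-\int\dv_y\big[\mathsf k(x-y)(u(x)-u(y))\big](\rr(y)-\rr(x))\,dy .
\]
Also $\|\rr(\cdot+y)-\rr\|_r\lesssim|y|^\delta\|\rr\|_{\cH^{s_0}}$. So the last two terms in the equation for $P_k\rr$ have $L^r$ norm at most $C2^{-\delta k}\|\nab u\|_{H^{s_0}}\|\rr\|_{\cH^{s_0}}$. The time integral of this is $O(\ep_1^22^{-\delta k})$. The flow of $u$ transports the measure $\rho\,dx$, so the estimate in $L^r(\rho\,dx)$ gives
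\[
\|P_k\rr\|_{L^pL^r}\lesssim\ep_12^{-\delta k}+2^k\|P_kv\|_{L^pL^r}.
\]
Finally $2^k\|P_ku\|_r\lesssim2^k\|P_kv\|_r+\|P_k\rr\|_r$. For large $k$ the term $2^{-k}\|P_ku\|_{L^pL^r}$ is absorbed, and \eqref{high} follows.

\textbf{Step 5. Conclusion.} We have $R=R_{\rm lo}+(1-P_{\le k_0})U-P_{\le k_0}(0,\rr u)$. The bound $|\rr u|\lesssim|V|^2+\ep_1|R|$ and \eqref{Vq} control the last term in $L^{p_0}L^{r_0}$, and \eqref{quad} controls its gradient. So it is acceptable. Also $\|\nab V\|_{L^pL^r}\lesssim\ep$. Thus $X\lesssim\ep_1+\ep_1X$, which gives $X\lesssim\ep_1$ and then $\|\nab u\|_{L^pL^r}\lesssim r\ep_1$. The $L^pL^\infty$ bound follows from \eqref{high} and Bernstein's inequality, since $3/r\le\delta/2$.
\end{proof}

\section{Energy estimates}

In this section we prove \eqref{res1} and \eqref{res2}.

\subsection{The low frequencies}
The basic energy law is
\[
\frac d{dt}\int\Big(\tfrac12\rho|u|^2+\rho\int_1^\rho\frac{P(z)-P(1)}{z^2}\,dz+\tfrac12\rho|\dot d|^2+\tfrac12|\nab d|^2\Big)dx=\int u\cdot\cL u\,dx .
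\]
It gives $\|W\|_{L^\infty L^2}+\|\nab u\|_{L^2L^2}\lesssim\ep$. Next, apply $\Delta_0$ to the second equation of \eqref{Z} and pair it with $\nab\Delta_0\rr$. Integrate by parts in time, and use \eqref{quad} and \eqref{c3}. Since $\ep_1^2\le\ep$, we get
\begin{equation}\label{low}
\|W\|_{L^\infty L^2}+\|(\nab u,\nab\Delta_0\rr)\|_{L^2L^2}\lesssim\ep .
\end{equation}

\subsection{Frequency weights}
We use the unknowns $\vk=\rho^{-1}-1$ and $\cU=(\vk,u)$, and write $g=(\nab u,A)$. For $r_0\le r\le\infty$ define functions of time by
\begin{align*}
h&=\jb t^{-2}+\ep_1^{-4}\|(\cU,\Psi)\|_4^4+\ep_1^{-p_0}\|g\|_{r_0}^{p_0}+\ep_1^{-2}\|(\cU,g)\|_{\cH^{s_0}}^2,\\
\omega_r&=\big(\|g\|_r+\ep_1^{-1}\|\Psi\|_{2r}^2\big)h^{1/r}+\ep_1h .
\end{align*}
Lemma \ref{cons} and Proposition \ref{fluid} give $\int_0^Th\lesssim1$. With H\"older's inequality they also give
\begin{equation}\label{om}
\int_0^T\omega_r\lesssim r\ep_1\quad(r<\infty),\qquad\int_0^t\omega_\infty\lesssim\ep_1\inf_{r\ge r_0}r(1+t)^{1/r}\lesssim\ep_1\log(2+t).
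\end{equation}
We treat two cases together.
\begin{itemize}
\item[(a)] Here $\vs\in(\sigma',s)$ is not an integer, and
\[
\Omega_j=\sum_{i\ge0}\min\{1,2^{-i}(1+j)\}^2\,\omega_{2^ir_0}.
\]
We set $r_j=2^ir_0$, where $2^i\le1+j<2^{i+1}$.
\item[(b)] Here $\vs\in\{s,11/4\}$, $\Omega_j=\omega_\infty$ and $r_j=\infty$.
\end{itemize}
In both cases $\Omega_j\ge\omega_{r_j}$ and $r_j\ge j$. By \eqref{om},
\[
1\le\frac{\Omega_j}{\Omega_i}\le(1+j-i)^2\quad(j\ge i),\qquad\int_0^T(\Omega_{j+1}-\Omega_j)\lesssim\ep_1 .
\]
In case (a) we also have $\int_0^T\Omega_0\lesssim\ep_1$.

Until the end of the section, where integer $s$ is treated, assume that $n<\vs<n+1$ with $n$ an integer. Let $\delta_1=\frac14\min\{\vs-n,n+1-\vs\}\le\frac18$. For a large constant $K_1$ put
\[
m_j(t)=2^{\vs j}\exp\Big(-K_1\int_0^t\Omega_j\Big).
\]
If $K_1\ep_1$ is small, then $(m_j)$ and $(m_j\Omega_j^{\pm1/2})$ have order $\vs$, with constants independent of $t$ and $K_1$. Define
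\[
x_j=\|\Delta_j(\cU,\Psi)\|_2+\ep_12^{-(\vs+1)j},\qquad
y_j=\Omega_jx_j+\mathbf 1_{j\ge1}(\ep_1\Omega_j)^{1/2}\|\Delta_jg\|_2,
\]
\[
\cX^2=\sum_{j\ge0}m_j^2\Omega_jx_j^2,\qquad\cD^2=\sum_{j\ge1}m_j^2\|\Delta_j(\vk,\nab u)\|_2^2 .
\]

The next lemma replaces the endpoint Strichartz estimate.

\begin{lemma}\label{yud}
Let $r=r_j$ and $1/q+1/r=1/2$. Then
\begin{gather}
\|g\|_r\|\Delta_j(\cU,\Psi)\|_q\lesssim\Omega_jx_j,\qquad
\|\Psi\|_{2r}\|\Delta_j(\cU,\Psi)\|_{2p}\lesssim\Omega_j^{1/2}x_j,\label{y1}\\
\|\Psi\|_{2r}\|\Delta_jg\|_{2p}\lesssim y_j\quad(j\ge1),\label{y2}\\
\sum_jm_j^2\Omega_j^{-1}y_j^2\lesssim\cX^2+\ep_1\cD^2.\label{y3}
\end{gather}
\end{lemma}

\begin{proof}
For $r=\infty$, \eqref{y1} and \eqref{y2} are immediate. For $r<\infty$, interpolate between $L^2$ and $L^4$, and use $\ep_1\le2^{(\vs+1)j}x_j$ and $j\le r$:
\[
\|\Delta_j(\cU,\Psi)\|_q\lesssim x_j^{1-4/r}(\ep_1h^{1/4})^{4/r}\lesssim x_jh^{1/r}.
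\]
In the same way $\|\Delta_j(\cU,\Psi)\|_{2p}\lesssim x_jh^{1/(2r)}$. This gives \eqref{y1}.

For $g$ we interpolate between $L^2$ and $L^{r_0}$. The parameter $\vartheta$ satisfies $\vartheta(\frac12-\frac1{r_0})=\frac1{2r}$. Since $\|g\|_{r_0}\le\ep_1h^{1/2}h^{1/2-1/r_0}$, we get
\[
\|\Delta_jg\|_{2p}\lesssim\big(\|\Delta_jg\|_2+\ep_12^{-(\vs+1)j}h^{1/2}\big)h^{1/(2r)}.
\]
This gives \eqref{y2}, because $\|\Psi\|_{2r}h^{1/(2r)}\le(\ep_1\Omega_j)^{1/2}$ and $\ep_1h\le\Omega_j$.

For \eqref{y3} it is enough to show that $\sum_{j\ge1}m_j^2\|\Delta_jA\|_2^2\lesssim\cX^2$. Let $Y=\ep_1+\|W\|_{H^{\vs-1/4}}$. By \eqref{equiv}, $m_0\Omega_0^{1/2}Y\lesssim\cX$. For $k\ge-2$ we have
\[
\|P_k\theta\|_2\lesssim2^{-(\vs+3/4)k}Y,\qquad\|P_k\theta\|_4\lesssim h^{1/4}Y .
\]
By interpolation and the choice of $r_0$,
\[
\|A^{[k]}\|_2\lesssim\|\Psi\|_{2r_0}\|P_k\theta\|_{2p_0}\lesssim2^{-(\vs+1/2)k}\Omega_0^{1/2}Y .
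\]
Only $k\ge j-3$ contributes to $\Delta_jA$, and $m_j\lesssim m_02^{(\vs+1/8)j}$. The claim follows.
\end{proof}

\subsection{The bound on the fluid}
The fluid equations are
\[
\dot\vk=(1+\vk)\dv u,\qquad\pa_tu-\cL u-c^2\nab\vk=G',
\]
\[
G'=-u\cdot\nab u+\vk\cL u+\nab\Xi(\vk)+(1+\vk)\dv\Sigma,
\]
where $\Xi(0)=\Xi'(0)=0$. For $j\ge1$ and a small fixed $\eta_0>0$ put, as in \cite{Da},
\[
f_j^2=c^2\|P_j\vk\|_2^2+\|P_ju\|_2^2-\eta_04^{-j}\int P_ju\cdot\nab P_j\vk\,dx\approx\|P_j\cU\|_2^2 .
\]
Let $H_j=[u\cdot\nab,P_j]\vk+P_j(\vk\dv u)$. Differentiation and Young's inequality give
\[
\frac d{dt}f_j^2+c_0\|P_j(\vk,\nab u)\|_2^2\lesssim\|\nab u\|_\infty^2\|P_j\vk\|_2^2+\|H_j\|_2^2+4^{-j}\|P_jG'\|_2^2 .
\]
In the commutator, split $u$ at frequency $2^{j-5}$. This gives the usual bound
\[
\|[u\cdot\nab,P_j]\vk\|_2\lesssim\|\nab u\|_\infty\sum_{|i-j|\le3}\|\Delta_i\vk\|_2+\|\vk\|_\infty\sum_{i\ge j-6}2^i\|\Delta_iu\|_2 .
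\]
By \eqref{y1}, $\|((1+\vk)\dv\Sigma)^{(j)}\|_2\lesssim2^j\Omega_j^{1/2}x_j$. In the other products put the leading factor in $L^2$ and the other factor in $L^\infty$, regarding $\cL u$ as one derivative of $\nab u$. Since $(2^{-j}m_j)$ has order $\vs-1>\frac12$, \eqref{prod} gives
\[
\sum_{j\ge1}m_j^2\big(\|H_j\|_2^2+4^{-j}\|P_jG'\|_2^2\big)\lesssim\ep_1^2\cD^2+\|(\cU,\nab u)\|_\infty^2\|\cU\|_m^2+\cX^2 .
\]
As $\|(\cU,\nab u)\|_\infty^2\lesssim\Omega_0$, we conclude that
\begin{equation}\label{Ef}
\sum_{j\ge1}m_j^2\frac d{dt}f_j^2+c_0\cD^2\lesssim\cX^2 .
\end{equation}

\subsection{The bound on the director}
Let $\mathbb M=(\dv u)I-\nab u-\nab u^\top$. The continuity equation gives
\begin{equation}\label{comm}
[D_t,\rho^{-1}\Delta]=\rho^{-1}\dv\mathbb M\nab .
\end{equation}
Set $z_0=\psi_0$, $z_1=\rho^{-1}\dv\psi$ and $z_{i+2}=\rho^{-1}\Delta z_i$. By \eqref{psi}, \eqref{comm} and induction,
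\[
\dot z_i=z_{i+1}+F_i,
\]
where $F_i$ is of \emph{type} $i$. By this we mean a sum of products carrying $i$ derivatives in total, each with one factor from $g$, one from $\Psi$, and possibly some from $\cU$. Putting the other factors in $L^\infty$ and using \eqref{y1} and \eqref{y2}, we find
\begin{equation}\label{type}
\|F^{(i)}\|_2\lesssim2^{ni}y_i\quad\text{for $F$ of type }n,\qquad
\|(\nab z_{n-1},z_n)^{(i)}\|_q\lesssim2^{ni}\|\Delta_i(\cU,\Psi)\|_q .
\end{equation}

For $j\ge1$ and $\la=2^j$ define
\[
\cR=(\la^2\rho-\Delta)^{-1},\qquad\cJ=\la^2\cR\rho=(1-\la^{-2}\rho^{-1}\Delta)^{-1},\qquad\cT=1-\cJ=-\cR\Delta .
\]
Since $\|\rr\|_\infty$ is small, we can expand $\cR$ in a Neumann series around $(\la^2-\Delta)^{-1}$. It shows that $\nab^a\cR\nab^b$ has norm $O(\la^{a+b-2})$ on $L^q$, for $a+b\le2$ and $2\le q\le4$. So if $f$ has spectrum in $|\xi|\lesssim2^i$, then
\begin{equation}\label{hp}
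\begin{aligned}
\|\cT f\|_q+\la^{-1}\|\nab\cJ f\|_q+\|\nab\cR\dv f\|_q&\lesssim\min\{1,2^{i-j}\}\|f\|_q,\\
\|\nab\cT f\|_q&\lesssim\min\{1,2^{i-j}\}\|\nab f\|_q .
\end{aligned}
\end{equation}
The energy of the director at frequency $2^j$ is
\[
e_j^2=4^{-nj}\int\big(|\nab\cT z_{n-1}|^2+\rho|\cT z_n|^2\big)\,dx .
\]

\begin{lemma}\label{coer}
For every sequence $\tilde m$ of order $\vs$,
\[
\sum_{j\ge0}\tilde m_j^2x_j^2\approx\sum_{j\ge1}\tilde m_j^2(e_j^2+f_j^2)+\tilde m_0^2\ep_1^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{type} and \eqref{hp},
\[
e_j\lesssim\sum_i\min\{1,2^{i-j}\}2^{n(i-j)}x_i .
\]
Since $n<\vs-\delta_1$ and $\vs+\delta_1<n+1$, Schur's test bounds the right side of the lemma by the left side.

Conversely, write $f=\cT f+\cJ f$ and use $\Delta\cJ f=-\la^2\rho\cT f$. Since $\|\nab\rho\|_3\lesssim1$, this gives
\[
\|P_jf\|_2\lesssim\|\cT f\|_2,\qquad\|P_j\nab f\|_2\lesssim\|\nab\cT f\|_2+\|\nab(\rho\cT f)\|_2\lesssim\|\nab\cT f\|_2 .
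\]
So $e_j$ controls $2^{-nj}\|P_j(\nab z_{n-1},z_n)\|_2$. The part of this expression that is free of $\vk$ is comparable to $\|P_j(1-\Pi_0)\Psi\|_2$. The other products $F$ in $(\nab z_{n-1},z_n)$ satisfy $\|F^{(i)}\|_2\lesssim\ep_12^{ni}x_i$, and are absorbed by \eqref{prod}. Finally, \eqref{curl} and \eqref{equiv} give
\[
\|P_j\Pi_0\Psi\|_2\lesssim\ep_12^{-(\vs+3/4)j}\|W\|_{H^{\vs-1/4}},
\]
which is also absorbed.
\end{proof}

The operator $\cT$ commutes with $\rho^{-1}\Delta$, and \eqref{comm} gives $[D_t,\cT]=-\cR\dv\mathbb M\nab\cJ$. Hence
\[
D_t\cT z_{n-1}=\cT z_n+G_{n-1},\qquad D_t\cT z_n=\rho^{-1}\Delta\cT z_{n-1}+G_n,
\]
where $G_i=\cT F_i-\cR\dv(\mathbb M\nab\cJ z_i)$. The principal terms cancel in the derivative of the energy:
\begin{equation}\label{id}
4^{nj}\frac d{dt}e_j^2=\operatorname{Re}\int\Big(\overline{\nab\cT z_{n-1}}\cdot\big(\mathbb M\nab\cT z_{n-1}+2\nab G_{n-1}\big)+2\rho\,\overline{\cT z_n}\,G_n\Big)dx .
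\end{equation}
In $G_{n-1}$ write $\cJ=1-\cT$. Then the right side of \eqref{id} is at most $C2^{nj}e_j$ times
\[
\|\nab\cT F_{n-1}\|_2+\|\cT F_n\|_2+\|\nab\cR\dv(\mathbb M\nab z_{n-1})\|_2+\|\mathbb M\nab\cT z_{n-1}\|_2+\la^{-1}\|\mathbb M\nab\cJ z_n\|_2 .
\]
Each of these five terms is $\lesssim\sum_i\min\{1,2^{i-j}\}2^{ni}y_i$. For the first three, note that $\nab F_{n-1}$, $F_n$ and $\mathbb M\nab z_{n-1}$ are of type $n$, and apply \eqref{type} and \eqref{hp} with $q=2$. For the last two, decompose $z=\sum_iz^{(i)}$. In the $i$-th term put $\mathbb M$ in $L^{r_i}$, and apply \eqref{hp}, \eqref{type} and \eqref{y1} with $1/q=1/2-1/r_i$.

Now use Schur's test for the sequence $m_j\Omega_j^{-1/2}$, Lemma \ref{coer} for $m_j\Omega_j^{1/2}$, and \eqref{y3}. We obtain
\begin{equation}\label{Ed}
\sum_{j\ge1}m_j^2\frac d{dt}e_j^2\lesssim\cX(\cX+\ep_1^{1/2}\cD).
\end{equation}

\subsection{Proof of \eqref{res1} and \eqref{res2}}
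Put
\[
\mathcal E=\sum_{j\ge1}m_j^2(e_j^2+f_j^2),\qquad\mathcal E_\Omega=\sum_{j\ge1}m_j^2\Omega_j(e_j^2+f_j^2).
\]
By \eqref{Ef}, \eqref{Ed} and Lemma \ref{coer},
\[
\frac d{dt}\mathcal E+2K_1\mathcal E_\Omega+c_0\cD^2\le C\cX^2\le C'\mathcal E_\Omega+C'\ep_1^2m_0^2\Omega_0 .
\]
The constant $C'$ does not depend on $K_1$. We take $K_1\ge C'$ and obtain
\[
\mathcal E(t)+\int_0^t\cD^2\lesssim\mathcal E(0)+\ep_1^2\int_0^tm_0^2\Omega_0 .
\]
Here $\mathcal E(0)\lesssim\|W_0\|_{H^\vs}^2$. Indeed, the proof of Lemma \ref{coer} applies unchanged with $\|\Delta_j(\cU,\Psi)\|_2$ in place of $x_j$, and with $\|\Delta_0(\cU,\Psi)\|_2$ in place of $\ep_1$ in the last term. We use this form of the lemma at time $t$ as well.

In case (a), $\ep_1^2\int m_0^2\Omega_0\lesssim\ep_1^3\le\ep^2$, and $m_j\gtrsim2^{(\vs-C\ep_1)j}\ge2^{\sigma'j}$. With \eqref{low}, \eqref{equiv} and the composition estimate for $\rr=-\vk/(1+\vk)$, this proves \eqref{res1}. In case (b), $\int m_0^2\Omega_0\lesssim1$, and $m_j\gtrsim2^{\vs j}(1+t)^{-C\ep_1}$ by \eqref{om}. This proves \eqref{res2} when $\vs$ is not an integer.

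If $\vs=s=n$ is an integer, take $\delta_1=1/8$. Lemma \ref{yud} and \eqref{Ef} are unchanged. Replace $\sum m_j^2e_j^2$ by
\[
m_0^2\int\big(|\nab z_{n-1}|^2+\rho|z_n|^2\big)\,dx .
\]
Then \eqref{id} holds with $\cT=1$ and $\cJ=0$. In place of \eqref{type} we use Moser's inequality: a product of functions $f_i$ with $n$ derivatives in total has $L^2$ norm $\lesssim\sum_i\|\nab^nf_i\|_2\prod_{l\ne i}\|f_l\|_\infty$. It gives the analogue of Lemma \ref{coer}. For $F$ of type $n$ it gives
\[
m_0\|F\|_2\lesssim m_0\big(\|g\|_\infty\|(\cU,\Psi)\|_{H^n}+\|\Psi\|_\infty\|\nab^ng\|_2\big)\lesssim\omega_\infty^{1/2}(\cX+\ep_1^{1/2}\cD).
\]
So the analogue of \eqref{Ed} holds, and the argument ends as before.\qed

\section{Dispersive estimates}

Fix $k\in\Z$ and a sign $\pm$. Let $\la=2^k$ and $b_i=P_{\le k-10}V_i$. Choose real functions $\mathfrak m_i\in C_c^\infty(\{\frac18<|\xi|<8\})$ such that
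\[
\mathfrak m_0(\xi)=\mp\tfrac12|\xi|,\qquad\mathfrak m_i(\xi)=\xi_i\quad(i=1,2,3)\qquad\text{for }\tfrac14\le|\xi|\le4 .
\]
The operator
\[
\cV(t)=\frac\la2\sum_{i=0}^3\big(b_i\,\mathfrak m_i(D/\la)+\mathfrak m_i(D/\la)\,b_i\big)
\]
is bounded and self-adjoint, and its range has frequencies $|\xi|\approx\la$. Let $S(t,t')$ be the unitary propagator of $i\pa_tw=(\pm|D|+\cV)w$.

With $\alpha_l$ as in \eqref{Vl}, we measure the size of $V$ on an interval $J$ by
\[
\gamma(t)=\ep(1+t)^{-1/4}+\sum_l\frac{4^l(1+t)}{(1+4^l(1+t))^2}\,\alpha_l,\qquad[J]=\int_J\gamma(t)^2\frac{dt}{1+t}.
\]
Schur's test gives $[\R^+]\lesssim\ep^2$.

\begin{proposition}\label{disp}
There are $\eta_1,C_1>0$, independent of $k$, with the following property. Let $\nu\in\{\frac52,\frac{11}4\}$, and suppose that
\begin{equation}\label{smallJ}
(\la+\la^{5/2-\nu})[J]\le\eta_1 .
\end{equation}
For $\bar t\in J$ with $\bar t\ge C_1/\la$, and $y\in\R^3$, put $\Gamma(t)=S(t,\bar t)\tilde P_k\delta_y$. Then
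\begin{equation}\label{d1}
\|\Gamma(t)\|_\infty\lesssim\frac{\la^2}{t-\bar t}\Big(\frac{1+t}{1+\bar t}\Big)^{1/3}\qquad(t\in J,\ t>\bar t).
\end{equation}
If $\nu=\frac{11}4$ and $J=[\bar t,\infty)$, then also
\begin{equation}\label{d2}
\|\cV(t)\Gamma(t)\|_2\le C(\la,\bar t)\jb t^{-25/24}.
\end{equation}
\end{proposition}

\begin{proof}
We take $y=0$ and the sign $+$. For the other sign, reverse the direction of the rays. Since the $b_i$ are bounded and band-limited, $\Gamma(t)$ is a Schwartz function. If $\la(t-\bar t)\le C_1$, both bounds follow from unitarity and Bernstein's inequality.

\textbf{Step 1. Integrals of $V$ along rays.} Let $f$ have spectrum in a ball of radius $a$, let $|e|=1$, and let $c'\in\{0,\pm c\}$. Then
\[
\int_\R|(e^{ic't|D|}f)(x+te)|^2\,dt\lesssim a^2\|f\|_2^2 .
\]
Indeed, the gradient of $c'|\xi|+e\cdot\xi$ has length at least $\min\{1,c-1\}$. Its level sets are planes or ellipsoids, so they have area $O(a^2)$ in the ball. The bound follows from Plancherel's theorem in $t$, the coarea formula and Cauchy--Schwarz.

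Let $I=[t_0,t_1]$. By \eqref{Vl},
\[
\|P_lV(t_0)\|_2+\int_I\|(\pa_t-B_0)P_lV\|_2\lesssim\alpha_{l,I}:=\alpha_l\,(1+4^l(1+t_0))^{-3}.
\]
Given $\ell>0$, let $\Box_n=\varpi(\ell D-n)$, $n\in\Z^3$, be a smooth partition of unity, with $\varpi$ supported in $[-1,1]^3$. Write $b=(b_i)$. By Duhamel's formula for $B_0$ and Minkowski's inequality, along every ray $x+te$,
\begin{equation}\label{ray}
\int_I|\nab P_lb|^2\,dt\lesssim16^l\alpha_{l,I}^2,\qquad\int_I\sum_n|\Box_nP_lb|^2\,dt\lesssim\ell^{-2}\alpha_{l,I}^2 .
\end{equation}

\textbf{Step 2. Wave packets.} Let $L\ge2$ be a constant to be chosen. Let $I=[t_0,t_1]\subset J$, with $t_0\ge\bar t$, and put $\tau=t_1-\bar t$. We assume that
\begin{equation}\label{step}
|I|\ge\tau/2,\qquad C_1/\la\le\tau\le L(1+t_0).
\end{equation}
Take $\ell=(\tau/\la)^{1/2}$, and choose $C_1$ so that $\la\ell$ is large. The function $\Gamma_n=\Box_n\Gamma$ vanishes unless $|n|\approx\la\ell$. All indices of $\Gamma_n$ and $E_n$ below are in this range. With $\hat n=n/|n|$, put
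\[
E_n(t,x)=\ell^{-3}\Big\langle\frac{x-(t-\bar t)\hat n}\ell\Big\rangle^{-\nu},\qquad\cK_I(t)=\sup_{n,x}\frac{|\Gamma_n(t,x)|}{E_n(t,x)}.
\]
For $|t|\le\tau$, the kernel of $e^{-it|D|}\Box_n$ is $O(\ell^{-3}\jb{(x-t\hat n)/\ell}^{-20})$. This holds because, at scale $1/\ell$, the phase $t(|\xi|-\hat n\cdot\xi)$ has derivatives of size $O(\tau/(\la\ell^2))=O(1)$.

Let $\vartheta=(t-\bar t)/\tau\in(0,1]$, and let $\mathcal G$ be a set of indices of diameter $O(M)$, $M\ge1$. Consider the $n\in\mathcal G$ for which $(t-\bar t)\hat n/\ell$ lies in a given ball of radius $a\ge1$. They lie within $O(a/\vartheta)$ of a line, so there are $O(Ma^2\vartheta^{-2})$ of them. Since $\nu>2$,
\begin{equation}\label{count}
\sum_{n\in\mathcal G}(\ell^3E_n)^2\le\sum_{n\in\mathcal G}\ell^3E_n\lesssim M\vartheta^{-2}.
\end{equation}
We deduce that
\begin{equation}\label{count2}
\sum_{|n'-n|\lesssim M}E_{n'}^2\lesssim M^{2\nu+1}E_n^2 .
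\end{equation}
The centers of these packets lie within $C\ell M\vartheta$ of the center of $E_n$. If $M\vartheta\le1$, or if $x$ is farther than $2C\ell M\vartheta$ from that center, then $E_{n'}\lesssim E_n$ and the sum is $O(M^3E_n^2)$. Otherwise $\ell^3E_n\gtrsim(M\vartheta)^{-\nu}$, and \eqref{count} gives \eqref{count2}.

\textbf{Step 3. Propagation on $I$.} We show that
\begin{equation}\label{one}
\cK:=\sup_I\cK_I\le C_2\,\cK_I(t_0),
\end{equation}
with $C_2$ independent of $L$, provided $\eta_1$ is small depending on $L$.

Let $b'$ be the sum of the $P_lb$ with $2^l\ell\le1$. Fix $n$, $x$ and $t\in I$. Put $x(t')=x-(t-t')\hat n$ and
\[
\beta(t')=\la\sum_ib_i'(t',x(t'))\,\mathfrak m_i\Big(\frac n{\la\ell}\Big).
\]
This is a real function of $t'$ alone, so it only produces a phase. Duhamel's formula for the equation $(i\pa_t-|D|-\beta)\Gamma_n=\Box_n(\cV-\beta)\Gamma$ gives
\begin{equation}\label{duh}
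|\Gamma_n(t,x)|\le|e^{-i(t-t_0)|D|}\Gamma_n(t_0)|(x)+\int_{t_0}^t\big|e^{-i(t-t')|D|}\Box_n(\cV-\beta)\Gamma(t')\big|(x)\,dt' .
\end{equation}
We have $E_n(t',x(t')+\ell z)\lesssim\jb z^\nu E_n(t,x)$. So the first term is $O(\cK_I(t_0)E_n(t,x))$.

The terms containing $b'$ or $\beta$ involve only $\Gamma_{n'}$ with $|n'-n|\lesssim1$. On these cubes, $\mathfrak m_i(\xi/\la)-\mathfrak m_i(n/(\la\ell))$ is a symbol at scale $1/\ell$ of size $(\la\ell)^{-1}$. Hence these terms contribute at most $C\cK E_n(t,x)$ times
\[
\int_I\int\jb z^{-10}\la\,|b'(t',x(t')+\ell z)-b'(t',x(t'))|\,dz\,dt'+\ell^{-1}\int_I\|b'\|_\infty\,dt' .
\]
We apply the fundamental theorem of calculus in $z$, Cauchy--Schwarz in time, \eqref{ray} and \eqref{Vq}. The last expression is then
\begin{equation}\label{th1}
\lesssim\la^{1/2}\sum_l4^l\tau\,\alpha_{l,I}+\la^{1/2}[I]^{1/2}.
\end{equation}

Next take $P_lb$ with $M=2^l\ell>1$. In $\Box_n(P_lb\,\Gamma)$, the product $\Box_{n''}P_lb\cdot\Gamma_{n'}$ occurs only if $|n'+n''-n|\lesssim1$ and $|n''|\lesssim M$. The multipliers $\mathfrak m_i(D/\la)$ preserve all the packet bounds. By Cauchy--Schwarz and \eqref{count2}, the sum of these products is pointwise at most
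\[
C\cK M^{\nu+1/2}E_n\Big(\sum_{n''}|\Box_{n''}P_lb|^2\Big)^{1/2}.
\]
By \eqref{ray}, its contribution to \eqref{duh} is at most $C\cK E_n(t,x)$ times
\begin{equation}\label{th2}
\la M^{\nu+1/2}\tau^{1/2}\ell^{-1}\alpha_{l,I}=\la^{\frac12(\frac52-\nu)}(4^l\tau)^{\frac\nu2+\frac14}\alpha_{l,I}.
\end{equation}

For $1\le a\le2$, \eqref{step} gives
\[
\sum_l(4^l\tau)^a\alpha_{l,I}\le L\frac\tau{1+t_0}\gamma(t_0)\le C_L[I]^{1/2}.
\]
In the last inequality we used $|I|\ge\tau/2$, and that $(1+t)\gamma(t)$ is increasing. By \eqref{smallJ}, the sum of \eqref{th1} and of all the terms \eqref{th2} is at most $C_L\eta_1^{1/2}$. So $\cK\le C\cK_I(t_0)+C_L\eta_1^{1/2}\cK$, which proves \eqref{one}.

\textbf{Step 4. Change of scale.} Let $I'=[t_1,\bar t+L\tau]$. Its packets have size $\ell'=L^{1/2}\ell$. Each new frequency cube meets $O(1)$ old cubes. At time $t_1$ the centers of the corresponding packets differ by $O(\ell)$. Since $\nu<3$,
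\[
\ell'^{-3}\jb{\cdot/\ell'}^{-20}*\ell^{-3}|\cdot/\ell|^{-\nu}\lesssim(\ell'/\ell)^{3-\nu}\,\ell'^{-3}\jb{\cdot/\ell'}^{-\nu}.
\]
Thus $\cK_{I'}(t_1)\le C_3L^{(3-\nu)/2}\cK_I(t_1)$, with $C_3$ independent of $L$. We now fix $L$ with $C_2C_3\le L^{1/12}$, and then fix $\eta_1$.

\textbf{Step 5. Iteration.} Let $\la(t-\bar t)\ge C_1$. Let $i_*\ge0$ be the least integer with $\tau_0:=L^{-i_*}(t-\bar t)\le L(1+\bar t)$. The points $\bar t+L^i\tau_0$ divide $[\bar t,t]$ into intervals satisfying \eqref{step}. On the first one $\cK_I(\bar t)\lesssim1$. By Steps 3 and 4, on the last one
\[
\cK_I(t)\lesssim\Big(\frac{1+t}{1+\bar t}\Big)^{\frac{3-\nu}2+\frac1{12}}.
\]
The exponent is $\frac13$ for $\nu=\frac52$, and $\frac5{24}$ for $\nu=\frac{11}4$. At time $t$, \eqref{count} with $\vartheta=1$ and $M=\la\ell$ gives
\[
\sum_nE_n\lesssim\la\ell^{-2}=\frac{\la^2}{t-\bar t},\qquad\sum_nE_n^2\lesssim\la\ell^{-5}.
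\]
The first bound proves \eqref{d1}.

If $f$ has spectrum in $|\xi|\lesssim M/\ell$, with $M\ge1$, the spectra of the $f\Gamma_n$ overlap $O(M^3)$ times. So the second bound gives
\[
\|f\Gamma(t)\|_2\lesssim M^{3/2}\la^{1/2}\ell^{-5/2}\cK_I(t)\|f\|_2 .
\]
The same holds with $\mathfrak m_i(D/\la)\Gamma$ in place of $\Gamma$. Apply this to $b'$ and to each remaining $P_lb$, and sum using \eqref{Vl}. Since $\frac5{24}-\frac54=-\frac{25}{24}$, this proves \eqref{d2}.
\end{proof}

\begin{corollary}\label{str}
Let $(1+\la)[J]\le\eta_1$, and let $w=\tilde P_kw$ solve $(i\pa_t\mp|D|-\cV)w=f$ on $J$. Then, for $2\le r<\infty$,
\[
\|w\|_{L^{2p}(J;L^{2r})}\lesssim\sqrt r\,\la^{1/p}\Big(\inf_J\|w\|_2+\|f\|_{L^1(J;L^2)}\Big).
\]
\end{corollary}

\begin{proof}
On $J\cap[0,C_1/\la]$ use Bernstein's inequality. On the rest of $J$, Duhamel's formula reduces the claim to the estimate for $\tilde P_kS(t,\bar t)$. We use the $TT^*$ argument. By \eqref{d1} and interpolation, for $t'<t$,
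\[
\|\tilde P_kS(t,t')\tilde P_k\|_{L^{(2r)'}\to L^{2r}}\lesssim\la^{2/p}|t-t'|^{-1/p}\Big(\frac{1+t}{1+t'}\Big)^{1/(3p)}.
\]
The case $t<t'$ follows by duality. It remains to show that this kernel, without the factor $\la^{2/p}$, maps $L^{(2p)'}$ to $L^{2p}$ with norm $O(r)$.

Where $1+t\le2(1+t')$, we use the Hardy--Littlewood--Sobolev inequality on $\R$ for $|t|^{-1+1/r}$. Its constant is $O(r)$; see \cite[Theorem 4.3]{LL}. Elsewhere, the block $1+t\approx2^i$, $1+t'\approx2^{i'}$ has norm $O(2^{-(i-i')/(6p)})$ by H\"older's inequality. This is summable in $i-i'$, since $p\le2$.
\end{proof}

\section{Bounds on the director: Strichartz norms and scattering}

\subsection{Proof of \eqref{res3}}

\textbf{Step 1. Symmetrization.} Put $\tilde\Psi=((1+\frac12V_0)\psi_0,\psi)$. Since
\[
(1+\tfrac12V_0)/\rho=1-\tfrac12V_0+O(|R|+|V|^2),
\]
the equations \eqref{psi} become
\begin{equation}\label{sym}
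\pa_t\tilde\Psi+\sum_{i=1}^3V_i\pa_i\tilde\Psi-(1-\tfrac12V_0)\cA\tilde\Psi=F,\qquad F=G_1\nab\Psi+G_0\Psi .
\end{equation}
Here $G_1$ is a smooth function of $(U,V)$, with $|G_1|\lesssim|R|+|V|^2$. The matrix $G_0$ is linear in $(\pa V,\nab u,A)$, with coefficients smooth in $(U,V)$. By \eqref{c4}, Lemma \ref{Vlem} and Proposition \ref{fluid},
\[
\|G_i\|_{L^{p_0}L^{r_0}}+\|G_i\|_{L^2\cH^{s_0}}\lesssim\ep_1 .
\]
For $j\ge1$, interpolation between $L^2L^2$ and $L^{p_0}L^{r_0}$, with parameter $1/(r_0-2)$, gives
\[
\|\Delta_jG_i\|_{L^{(2p_0)'}L^{2p_0}}\lesssim\ep_12^{-(s_0-\delta)j}.
\]
If $G_i$ is the leading factor in $F^{(j)}$, combine this with $\Psi\in L^{2p_0}L^{2r_0}$. If $\Psi$ is the leading factor, combine \eqref{c2} for $a=r_0$ with $G_i\in L^{p_0}L^{r_0}$. In both cases $\|F^{(j)}\|_{L^1L^2}\lesssim\ep_1^22^{(1+\delta-s_0)j}$.

\textbf{Step 2. Half-waves.} Let $w_k=P_k\Pi_{\pm1}\tilde\Psi$. By \eqref{sym},
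\[
(i\pa_t\mp|D|-\cV)w_k=\mathsf f_k:=iP_k\Pi_{\pm1}F+\mathsf f_k' .
\]
The error $\mathsf f_k'$ has two parts. The first consists of commutators of $b_i$ with $P_k\Pi_{\pm1}$ and with $\mathfrak m_i(D/\la)$. Its norm is at most $C\|\nab V\|_\infty\sum_{|k'-k|\le3}\|P_{k'}\tilde\Psi\|_2$. The second comes from the frequencies $2^l\gtrsim2^k$ of $V$. It occurs only for $k\le C$, and involves only $P_{\le l+C}\tilde\Psi$. For each $l$ its $\ell^2_kL^2$ norm is therefore $O(2^l\|P_lV\|_\infty\|\tilde\Psi\|_2)$. By \eqref{Vq}, both parts are integrable in time. With Minkowski's inequality we get
\begin{equation}\label{fk}
\Big(\sum_{k\le0}\|\mathsf f_k\|_{L^1L^2}^2\Big)^{1/2}\lesssim\ep,\qquad\|\mathsf f_k\|_{L^1L^2}\lesssim\ep2^{(1+\delta-s_0)k}\quad(k>0).
\end{equation}

For $k\le0$, Corollary \ref{str} applies on all of $[0,T]$. It gives
\[
2^{-k/p}\|w_k\|_{L^{2p}L^{2r}}\lesssim\sqrt r\,\big(\|w_k(0)\|_2+\|\mathsf f_k\|_{L^1L^2}\big),
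\]
and the right side is $O(\sqrt r\,\ep)$ in $\ell^2_k$.

For $k>0$, divide $[0,T]$ into $O(2^k)$ intervals $J$ such that
\[
(1+2^k)[J]\le\eta_1,\qquad\|\mathsf f_k\|_{L^1(J;L^2)}\lesssim\ep2^{(\delta-s_0)k}.
\]
By \eqref{res1}, $\|w_k\|_{L^\infty L^2}\lesssim\ep2^{-s_0k}$. Apply Corollary \ref{str} on each $J$ and sum:
\[
\|w_k\|_{L^{2p}L^{2r}}\lesssim2^{k/(2p)}\sqrt r\,2^{k/p}\ep2^{(\delta-s_0)k}\le\sqrt r\,\ep2^{-5\delta k}.
\]
Hence $\|\Pi_{\pm1}\tilde\Psi\|_{S_r}\lesssim\sqrt r\,\ep$.

\textbf{Step 3. The remaining terms.} We have $\Pi_0\tilde\Psi=(0,\PP\psi)$, which is determined by \eqref{curl}. For $k>0$,
\[
\|P_k\PP\psi\|_{L^{2p}L^{2r}}\lesssim2^{-k}\|A\|_{L^\infty L^\infty}\|\Psi\|_{L^{2p}L^{2r}}\lesssim2^{-k}\sqrt r\,\ep_1^2 .
\]
For $k\le0$, use Bernstein's inequality from $L^{6/5}$, \eqref{c4} and \eqref{equiv}:
\[
\|P_k\PP\psi\|_{L^{2p}L^{2r}}\lesssim2^{3k/(2p)}\|A\|_{L^{2p}L^3}\|\Psi\|_{L^\infty L^2}\lesssim2^{3k/(2p)}\ep_1^2 .
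\]
Finally, \eqref{embed} and \eqref{Vq} give $\|\tilde\Psi-\Psi\|_{S_r}\lesssim\|V_0\psi_0\|_{L^{2p}H^{s_0}}\lesssim\ep\ep_1$. This proves \eqref{res3} and completes the proof of Proposition \ref{boot}.\qed

\subsection{Proof of \eqref{scat}}
All the estimates above now hold with $T=\infty$. Since $W$ is bounded in $H^{\sigma'}$, it is enough to prove convergence in $L^2$, and high frequencies are uniformly small.

For each $k$, the function $\|P_kZ(t)\|_2$ is square integrable and Lipschitz, so it tends to $0$. The stress in \eqref{Z} is bounded in $L^1$. So Duhamel's formula gives $\|P_kZ(t)\|_2\lesssim\|P_kZ(0)\|_2+2^{k/2}$ for $k\le k_0$. Hence $\|U(t)\|_2\to0$, and by interpolation $\|U(t)\|_\infty\to0$.

Fix $k$ and a sign. For all large $\bar t$, \eqref{smallJ} holds on $[\bar t,\infty)$ with $\nu=\frac{11}4$. By \eqref{d2} and superposition, $\|\cV(t)S(t,\bar t)\tilde P_kf\|_2$ is integrable for $f\in L^1$. Therefore $e^{\pm it|D|}S(t,\bar t)\tilde P_kf$ converges in $L^2$ as $t\to\infty$. By unitarity and density this holds for all $f\in L^2$. Moreover,
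\[
\|w_k(t)-S(t,\bar t)w_k(\bar t)\|_2\le\int_{\bar t}^\infty\|\mathsf f_k\|_2,
\]
which tends to $0$ as $\bar t\to\infty$. So $e^{\pm it|D|}w_k(t)$ converges. By \eqref{fk}, $\sup_t\|w_k\|_2$ is square summable over $k\le0$. Hence there is $\Psi_\infty\in L^2$, with $\Pi_0\Psi_\infty=0$, such that
\[
\|(1-\Pi_0)\tilde\Psi(t)-e^{t\cA}\Psi_\infty\|_2\to0 .
\]

For each $k$, the function $\|P_k\theta(t)\|_\infty$ is Lipschitz and belongs to $L^4(\R^+)$. It is also $O(2^{-|k|/2})$. So $\|(\theta,\chi)(t)\|_\infty\to0$. It follows that $\tilde\Psi-\pa\theta$ and $\pa d-(0,\pa\theta_1,\pa\theta_2)$ tend to $0$ in $L^2$. Since $\Pi_0\pa\theta=0$, we get $\|\pa\theta-e^{t\cA}\Psi_\infty\|_2\to0$.

Finally, $e^{t\cA}\Psi_\infty=\pa\theta_\infty$ for a complex solution $\theta_\infty$ of the free wave equation. Then $d_\infty=(0,\operatorname{Re}\theta_\infty,\operatorname{Im}\theta_\infty)$ satisfies \eqref{scat}. This completes the proof of Theorem \ref{main}.\qed

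\section{Failure of the estimate for $s\le3/2$}

We prove Theorem \ref{sharp}. The mechanism is simple. Where the density equals $M$, an angular velocity of size $1$ turns into a gradient of size $\sqrt M$.

Let $M$ be large. Take $0\le\rr^*\in C_c^\infty$ equal to $M-1$ for $|x|\le3$, and put $a=\|\rr^*\|_{\dot H^s}$. When $s=3/2$ we can make $a$ as small as we wish. Indeed, $n^{-1}\sum_{i=1}^n\varphi(4^{-i}x)$ has $\dot H^{3/2}$ norm $O(n^{-1/2})$. Fix $f\in C_c^\infty(\{|x|<1\})$, real and independent of $M$, with $\|f\|_{\dot H^s}=1$. For small $\ell>0$ take the data
\[
\rho=1+\rr^*(x/\ell),\qquad u=0,\qquad d=\vec i,\qquad\pa_td=(0,af(x/\ell),0).
\]
As $\ell\to0$ we have $\ell^{s-3/2}\|W_0\|_{H^s}\to\sqrt2\,a$. So in every case we can arrange that $\|W_0\|_{H^s}\le\ep_0$ for all small $\ell$.

The solution has the form $d=(\cos\ell\Phi,\sin\ell\Phi,0)$. In the variables $(t/\ell,x/\ell)$, which we again call $(t,x)$, the system is
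\[
\dot\rho+\rho\dv u=0,\qquad\rho\dot u=\ell^{-1}\cL u+\dv\mathcal S,\qquad\rho\ddot\Phi=\Delta\Phi,
\]
\[
\mathcal S=\big(P(1)-P(\rho)+\tfrac12|\nab\Phi|^2\big)I-\nab\Phi\otimes\nab\Phi .
\]
The data $(\rho,u,\Phi,\dot\Phi)=(1+\rr^*,0,0,af)$ no longer depend on $\ell$. The constants below may depend on these data, but not on $\ell$.

Consider an interval $[0,T]\subset[0,\sqrt M]$ on which $\|\nab u\|_{L^2H^3}\le1$. The $H^3$ estimates for transport equations and for symmetric hyperbolic systems bound $\rho^{\pm1}-1$, $\nab\Phi$, $\dot\Phi$ and $\mathcal S$ in $H^3$. Pairing the momentum equation with $u$ gives
\[
\frac d{dt}\int\rho|u|^2\,dx+c_0\ell^{-1}\|\nab u\|_2^2\le C\ell .
\]
Next divide that equation by $\rho$, apply $\nab^3$, pair with $\nab^3u$ and integrate by parts. The intermediate derivatives are bounded by interpolation between $\nab u$ and $\nab^4u$. We obtain
\[
\frac d{dt}\|\nab^3u\|_2^2+c_0\ell^{-1}\|\nab^4u\|_2^2\le C\ell^{-1}\|\nab u\|_2^2+C\|\nab u\|_\infty\|\nab^3u\|_2^2+C\ell .
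\]
Hence $\|u\|_{L^\infty H^3}^2+\ell^{-1}\|\nab u\|_{L^2H^3}^2\le C\ell$. By continuity and \eqref{crit}, for small $\ell$ the solution exists on $[0,\sqrt M]$ and obeys these bounds.

As $\ell\to0$, it follows that $u\to0$ and $\rho\to1+\rr^*$ in $L^\infty H^2$. The $L^2$ energy estimate and interpolation give $\nab\Phi\to\nab\Phi^*$ in $L^\infty H^2$. Here $\Phi^*$ solves $(1+\rr^*)\pa_t^2\Phi^*=\Delta\Phi^*$ with the same data. By finite speed of propagation, up to time $\sqrt M$ it is supported in $|x|\le2$, where the density is $M$. So
\[
\Phi^*(\sqrt M)=a\sqrt M\,|D|^{-1}\sin(|D|)f .
\]
The second component of $\nab d$ is $\cos(\ell\Phi)\nab\Phi$. In the original variables we conclude that
\[
\liminf_{\ell\to0}\frac{\|W(\ell\sqrt M)\|_{H^s}}{\|W_0\|_{H^s}}\ge\sqrt{M/2}\;\|\sin(|D|)f\|_{\dot H^s}.
\]
The right side exceeds any given $C$ when $M$ is large. Taking $\ell$ small completes the proof.\qed

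\begin{thebibliography}{99}

\bibitem{BC} H. Bahouri and J.-Y. Chemin, \emph{\'Equations d'ondes quasilin\'eaires et estimations de Strichartz}, Amer. J. Math. 121 (1999), 1337--1377.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{CW} Y. Cai and W. Wang, \emph{Global well-posedness for the three dimensional simplified inertial Ericksen--Leslie systems near equilibrium}, J. Funct. Anal. 279 (2020), 108521.

\bibitem{CL} F. Colombini and N. Lerner, \emph{Hyperbolic operators with non-Lipschitz coefficients}, Duke Math. J. 77 (1995), 657--698.

\bibitem{Da} R. Danchin, \emph{Global existence in critical spaces for compressible Navier--Stokes equations}, Invent. Math. 141 (2000), 579--614.

\bibitem{Er} J. L. Ericksen, \emph{Conservation laws for liquid crystals}, Trans. Soc. Rheol. 5 (1961), 23--34.

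\bibitem{GLY} M. Gao, J. Li and H. Yin, \emph{Long time smooth solutions of 3D cubic quasilinear wave systems with small weakly decaying initial data}, arXiv:2604.17683.

\bibitem{Ha} B. Haspot, \emph{Existence of global strong solutions in critical spaces for barotropic viscous fluids}, Arch. Ration. Mech. Anal. 202 (2011), 427--460.

\bibitem{Ho} D. Hoff, \emph{Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data}, J. Differential Equations 120 (1995), 215--254.

\bibitem{HJLZi} J. Huang, N. Jiang, Y.-L. Luo and L. Zhao, \emph{Small data global regularity for the 3-D Ericksen--Leslie hyperbolic liquid crystal model without kinematic transport}, SIAM J. Math. Anal. 53 (2021), 530--573.

\bibitem{HJLZ} J. Huang, N. Jiang, Y.-L. Luo and L. Zhao, \emph{Small data global regularity for simplified 3-D Ericksen--Leslie's compressible hyperbolic liquid crystal model}, arXiv:1905.04884. Published as \emph{Small data global regularity and scattering for 3D Ericksen--Leslie compressible hyperbolic liquid crystal model}, J. Hyperbolic Differ. Equ. 19 (2022).

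\bibitem{HJZ} J. Huang, N. Jiang and L. Zhao, \emph{Almost global well-posedness of 2-D Ericksen--Leslie's hyperbolic liquid crystal model for small data}, arXiv:2301.06235.

\bibitem{JL} N. Jiang and Y.-L. Luo, \emph{On well-posedness of Ericksen--Leslie's hyperbolic incompressible liquid crystal model}, SIAM J. Math. Anal. 51 (2019), 403--434.

\bibitem{JLT} N. Jiang, Y.-L. Luo and S. Tang, \emph{On well-posedness of Ericksen--Leslie's parabolic-hyperbolic liquid crystal model in compressible flow}, Math. Models Methods Appl. Sci. 29 (2019), 121--183.

\bibitem{Ka} S. Kawashima, \emph{Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics}, thesis, Kyoto University, 1983.

\bibitem{KM} S. Klainerman and M. Machedon, \emph{Space-time estimates for null forms and the local existence theorem}, Comm. Pure Appl. Math. 46 (1993), 1221--1268.

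\bibitem{Le} F. M. Leslie, \emph{Some constitutive equations for liquid crystals}, Arch. Rational Mech. Anal. 28 (1968), 265--283.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc., 2001.

\bibitem{MT} J. Metcalfe and D. Tataru, \emph{Global parametrices and dispersive estimates for variable coefficient wave equations}, Math. Ann. 353 (2012), 1183--1237.

\bibitem{MS} S. J. Montgomery-Smith, \emph{Time decay for the bounded mean oscillation of solutions of the Schr\"odinger and wave equations}, Duke Math. J. 91 (1998), 393--408.

\bibitem{Sh} J. Shatah, \emph{Normal forms and quadratic nonlinear Klein--Gordon equations}, Comm. Pure Appl. Math. 38 (1985), 685--696.

\bibitem{SS} J. Shatah and M. Struwe, \emph{The Cauchy problem for wave maps}, Int. Math. Res. Not. (2002), no. 11, 555--571.

\bibitem{Tao} T. Tao, \emph{Global regularity of wave maps I. Small critical Sobolev norm in high dimension}, Int. Math. Res. Not. (2001), no. 6, 299--328.

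\bibitem{Ta} D. Tataru, \emph{Parametrices and dispersive estimates for Schr\"odinger operators with variable coefficients}, Amer. J. Math. 130 (2008), 571--634.

\bibitem{Wa} X. Wang, \emph{Global solution of 2D hyperbolic liquid crystal system for small initial data}, arXiv:2403.18385.

\bibitem{Yu} V. I. Yudovich, \emph{Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. Mat. Fiz. 3 (1963), 1032--1066.

\end{thebibliography}

\end{document}
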